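\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QM}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Elliptic J-functions of Flag Varieties of All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K-theoretic J-function of a flag variety is an Euler characteristic of the structure sheaf on a space of rational curves. We replace the structure sheaf by the elliptic class, which brings in three new parameters, and give a finite formula in theta functions for the resulting J-function of every flag variety $G/P$ of every Lie type. Special values of the parameters give the Euler characteristics of all sheaves of logarithmic forms, the K-theoretic J-function itself, and an elliptic version of Taipale's formula for Grassmannians.
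\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

The K-theoretic J-function of a variety $X$ collects the Euler characteristics of the powers of the cotangent line on the spaces of one-pointed rational stable maps to $X$ \cite{GL}. Taipale \cite{Tai} computed it for flag varieties of type A by trading stable maps for Quot schemes, as Bertram, Ciocan-Fontanine and Kim had done in cohomology \cite{BCK}, and conjectured formulas in the other classical types.

The type A formulas have since been extended to the whole genus zero theory \cite{GY,Yan}, and I-functions of isotropic Grassmannians appear in \cite{KLY}. Braverman and Finkelberg \cite{BF} found a formula for $G/B$ in simply laced types. See \cite{Toda} for difference equations satisfied by the J-function of $G/B$, and \cite{Kato} for the quantum K-theory of $G/P$. One can also insert classes other than the structure sheaf. Braverman, Finkelberg and Shiraishi \cite{BFS} inserted the sheaves of differential forms in the case of complete flags of type A, and elliptic versions of such series are studied in \cite{AKMM}. Those computations use a smooth Quot scheme with isolated fixed points, which is a feature of type A.

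Here we insert the whole elliptic class and compute the result for every $G/P$. The elliptic J-function depends on a nome $p$, a Hodge variable $y$, and a variable $\kappa$ attached to the boundary of the space of maps. Our main result, Theorem \ref{thm:main}, writes each of its coefficients as a finite sum of products of theta functions determined by the root system. At $p=\kappa=0$ it computes the Euler characteristics of logarithmic forms of all degrees. Putting $y=0$ as well gives the function computed in \cite{Tai}, now in every type (Corollary \ref{cor:K}). Nothing has to be assumed about the singularities of quasimap spaces. The elliptic class is a natural limit for arguments that change the compactification, since every rational genus invariant under classical flops factors through the complex elliptic genus \cite{Tot}.

Several ideas in the proof are borrowed. Elliptic classes of pairs are due to Borisov and Libgober \cite{BL}, and we follow Rim\'anyi and Weber \cite{RW} in treating a boundary coefficient as a variable. For $G/B$, the boundary divisor that we use was studied in \cite{BF}. Poles are excluded by the transfer argument of Bott and Taubes \cite{BT}. The relation between residues is a form of Givental's recursion \cite{Giv}, and we solve it in the torus variables in the manner of Zamolodchikov \cite{Zam}. What makes this work is that, on the right compactification, the contribution of each fixed point is an explicit factor times a section of a nontrivial line bundle of degree zero. Such a section is determined by its residues.

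\subsection{The J-function}

Let $G$ be a simple, simply connected complex group, $T\subset B\subset P$, and $X=G/P$ with base point $o$. Let $L$ be the Levi subgroup of $P$, with roots $R_L$ and Weyl group $W_L$. Let $U$ and $U^-$ be the unipotent radicals of $P$ and its opposite, and put $R_X=R^+\setminus R_L$ and $c_1=\sum_{\beta\in R_X}\beta=2\rho-2\rho_L$. We write $x_\beta(\cdot)$ for the root subgroups and $\hgt\beta=\pr{\beta}{\rho^\vee}$.

Let $\Gamma$ be the coroot lattice and $\Gamma_+$ its positive cone. The degree of $\gamma\in\Gamma$ is its class in $H_2(X)$, the quotient of $\Gamma$ by the coroots of $L$. We write degrees as $d=\sum_{\alpha_i\in R_X}d_i\alpha_i^\vee$. Normalize the invariant form so that short coroots have square length $2$, and put $\gamma^*=(\gamma,\cdot)$. Then $(\alpha_i^\vee)^*=e_i\alpha_i$ with $e_i\in\{1,2,3\}$, and
\begin{equation}\label{eq:killing}
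\sum_{\beta\in R^+}\pr{\beta}{\gamma}\beta=h^\vee\gamma^*,
\end{equation}
where $h^\vee$ is the dual Coxeter number.

The torus $\TT=T_{\rm ad}\times\C^*$ acts on $\Map_d=\Map_d(\PP^1,X)$. Its points are written $t=(z,q)$, and the character $\beta+n\delta$ takes the value $z^\beta q^n$. The coordinate $s$ on $\PP^1$ has weight $\delta$, and the weights of $T_o^\vee X$ are the roots in $R_X$.

Let $G_d$ be the graph space, and let $M_d=\overline M_{0,1}(X,d)$ be its $\C^*$-fixed locus with the whole degree over $s=0$. The K-theoretic J-function is $\sum_dQ^dJ_d^K$, where
\[
J_d^K=ev_*\left(\frac{1}{\lambda_{-1}(N^\vee_{M_d/G_d})}\right).
\]
This class is $G$-equivariant. We identify it with its restriction to $o$, which is a rational function of $(z,q)$.

\subsection{Quasimap spaces}

Our substitute for the Quot scheme is the fiber $\QM_d$ of Drinfeld's stack $\widetilde{\rm Bun}_P$ over the trivial $G$-bundle, with its reduced structure. A point of $\QM_d$ is an $L$-bundle $\mathcal F$ on $\PP^1$ of degree $d$, with embeddings of sheaves $(V^U)_{\mathcal F}\subset V\otimes\OO$ for all $G$-modules $V$, subject to the Pl\"ucker relations. Put
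\[
\Lambda=\{\gamma\in\Gamma: W_L\gamma\subset\Gamma_+\}.
\]
These are the coweights that pair nonnegatively with all weights of all $V^U$. The subset $\Lambda_d$ of elements of degree $d$ is finite, and $\Lambda_0=\{0\}$. We use the following facts from \cite[\S\S1.3, 6.2]{BG} and \cite[\S\S1--3]{BFGM}.

\begin{enumerate}
\item[(Q1)] $\QM_d$ is projective and contains $\Map_d$ as a dense open subset. (The latter is smooth of dimension $\dim X+\pr{c_1}{d}$, and irreducible \cite{Tho}.)
\item[(Q2)] A point of $\QM_d$ amounts to a map $\PP^1\to X$, its saturation, together with modifications of the $L$-bundle of this map at finitely many points, its defects. A defect is any point of the affine Grassmannian ${\rm Gr}_L$ in the $L[[s]]$-orbit of some $s^\gamma$ with $0\ne\gamma\in\Lambda$. The degrees add up to $d$.
\item[(Q3)] The open set where the saturation meets $U^-o$ is a $U^-$-torsor over the zastava space $\widehat Z_d$. A point of $\widehat Z_d$ has a colored divisor of degree $d$, supported where it has a defect or leaves $U^-o$. Gluing points with disjoint divisors gives a canonical \'etale map from an open subset of $\widehat Z_{d'}\times\widehat Z_{d''}$ to $\widehat Z_{d'+d''}$. It preserves defects, and is the base change of the addition map on divisors. This is called factorization.
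\end{enumerate}

Let $Z_d\subset\widehat Z_d$ be the open set where the divisor lies in $\A^1$. It is identified with the space of quasimaps with no defect and value $o$ at $\infty$, and $U^-\times Z_d$ is open in $\QM_d$. Concretely, a point of $Z_d$ is a pair $(f,l)$. Here $f$ is a rational map to $U^-$ with $f(\infty)=1$, and $l$ is a modification of the trivial $L$-bundle along the divisor. They are subject to $f\,l\,V^U[s]\subset V[s]$ for all $V$.

An element $h\in L[s]$ acts on $Z_d$ by $(f,l)\mapsto(nhfh^{-1},hl)$, where $n\in U^-[s]$ is the unique element that restores the value $1$ at $\infty$. This action preserves the types of the defects. We need it only for root subgroups.

By (Q2), the $\TT$-fixed points of $\QM_d$ are the triples $(w;\gamma,\gamma')$, taken modulo $W_L$, where $\gamma,\gamma'\in\Lambda$ have total degree $d$. The triple stands for the $w$-translate of the constant map $o$ with defect $\gamma$ at $0$ and $\gamma'$ at $\infty$. The fixed points of $Z_d$ are the points $s^\gamma=(1;\gamma,0)$ with $\gamma\in\Lambda_d$.

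\subsection{The boundary}

The boundary of $\QM_d$ is the complement of $\Map_d$. Divisors and canonical classes are always taken on normalizations, with their natural linearizations.

\begin{lem}\label{lem:boundary}
The boundary has one irreducible component $\partial_i$ for each $i$ with $d_i>0$, and these components are divisors. Put
\[
D=\sum_ie_i\partial_i,\qquad \Delta_k=\sum_i\partial_i-kD\qquad(k\in\Q).
\]
Then $D$ and $K+\Delta_k$ are $\Q$-Cartier, and the support of $D$ is the whole preimage of the boundary in the normalization. On $Z_d$, the $T$-weights of $D$ and $K+\Delta_k$ at any point over $s^\gamma$ are
\begin{equation}\label{eq:weights}
-\gamma^*\qquad\text{and}\qquad k\gamma^*-\sum_{\beta\in R_L^+}\pr{\beta}{\gamma}\beta .
\end{equation}
\end{lem}

\begin{proof}
Consider the stratum with defects $\gamma_1,\dots,\gamma_r$, each chosen antidominant for $L$. The orbit of $s^{\gamma_j}$ has dimension $-\pr{2\rho_L}{\gamma_j}$, so the stratum has codimension
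\[
\sum_j\bigl(\pr{c_1}{\gamma_j}-1+\pr{2\rho_L}{\gamma_j}\bigr)=\sum_j\bigl(2\pr{\rho}{\gamma_j}-1\bigr).
\]
This equals one exactly for a single defect $\alpha_i^\vee$ with $\alpha_i\in R_X$. That stratum is irreducible, and we call its closure $\partial_i$.

Let $A$ be the connected center of $L$. Suppose first that $d=\alpha_i^\vee$. Then $Z_d$ is the product of $\A^1$ with its part over the divisor $s=0$, and this part maps $L[s]$-equivariantly to ${\rm Gr}_L$. The orbit of $s^{\alpha_i^\vee}$ has the largest dimension among those that occur, so its preimage is open. Let $v_j$ be the highest vectors of the fundamental representations. If $l=s^{\alpha_i^\vee}$, then $fv_j$ for $j\ne i$ is polynomial, hence equal to $v_j$, and $sfv_i$ is polynomial. The fiber over $l$ is therefore the line $f=x_{-\alpha_i}(c/s)$. So our open set is smooth, its boundary is a smooth divisor fixed by $A$, and $A$ acts on the conormal line by $\alpha_i$.

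Now let $d$ be arbitrary. For an $L$-module $M$ put $\mathcal D(M)=\det R\Gamma(\PP^1,M_{\mathcal F})$, an equivariant line bundle on $\QM_d$. At a $T$-fixed point with saturation $o$ and defects adding up to $\gamma$, it has $T$-weight
\begin{equation}\label{eq:det}
\sum_\mu(1-\pr{\mu}{\gamma})\mu,
\end{equation}
the sum being over the weights of $M$. On $\Map_d$, the filtrations of the $P$-modules $\mathfrak g$ and $\mathfrak g/\mathfrak p$ give equivariant isomorphisms $\mathcal D(\mathfrak g)\cong\OO$ and $\mathcal D(\mathfrak u^-)^{-1}\cong K$. On $\QM_d$ these hold up to combinations of the $\partial_i$.

To find the coefficients, take the constant map $o$ with $d_i$ defects $s^{\alpha_i^\vee}$ for each $i$, all at distinct points of $\A^1$. By factorization, $\QM_d$ is smooth at this point and $\partial_i$ has $d_i$ branches through it. The $A$-weights of $\partial_i$ and $K$ are $-d_i\alpha_i$ and $c_1+\sum d_i\alpha_i$. By \eqref{eq:killing} and \eqref{eq:det}, those of $\mathcal D(\mathfrak g)$ and $\mathcal D(\mathfrak u^-)^{-1}$ are $-2h^\vee\sum d_ie_i\alpha_i$ and $c_1+h^\vee\sum d_ie_i\alpha_i$. The simple roots in $R_X$ are independent on $A$. Hence
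\[
\mathcal D(\mathfrak g)=\OO(2h^\vee D),\qquad \mathcal D(\mathfrak u^-)^{-1}=\OO(K+\Delta_{h^\vee}).
\]
This proves the $\Q$-Cartier assertions. It also gives \eqref{eq:weights}, after the weight $c_1$ of the factor $U^-$ is removed.

Finally, take a point of the normalization with a defect at $s_0$. Using $G\times PGL_2$, arrange that it lies over $Z_d$ and that its saturation sends $s_0$ into $U^-o$. Factorization splits off a point over some $Z_{d'}$, $d'\neq0$, with constant saturation. That point is fixed by $A$, and $A$ acts nontrivially on the fiber of $\mathcal D(\mathfrak g)$, with weight $-2h^\vee\sum d'_ie_i\alpha_i$. The invariant section of $\OO(2h^\vee D)$ must vanish there. So the original point lies on a boundary divisor too.
\end{proof}

\subsection{The elliptic J-function}

Fix $0<|p|<1$ and general $y,\kappa\in\C^*$, with chosen logarithms. Put
\[
\theta(x)=\prod_{n\ge0}(1-p^nx)(1-p^{n+1}/x),\qquad
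\varphi(x,u)=\frac{\theta(y)\theta(ux)}{\theta(u)\theta(x)},\qquad
\varphi(x)=\varphi(x,y).
\]
We have $\varphi(px,u)=u^{-1}\varphi(x,u)$. As $x\to1$, the product $(1-x)\varphi(x,u)$ tends to a constant $\vartheta$ that does not depend on $u$. For $N\in\Z$ we abbreviate
\[
\varphi(x)_N=\frac{\prod_{n\le N}\varphi(xq^n)}{\prod_{n\le0}\varphi(xq^n)},
\]
where all but finitely many factors cancel.

By a \emph{pair} we mean a quasiprojective $\TT$-variety $Z$ with invariant divisors $\Delta_k=\Delta_0-kD$ as in Lemma \ref{lem:boundary}. That is, $D$ is effective, $D$ and $K+\Delta_0$ are $\Q$-Cartier, and away from $D$ the variety is smooth and $\Delta_0$ is zero. Choose an equivariant projective resolution $\pi:Y\to Z$, an isomorphism away from $D$, such that the preimage of $D$ is a simple normal crossing divisor $E=\sum E_j$. Write
\[
\pi^*(K+\Delta_k)=K_Y+\sum_j(1-a_j-km_j)E_j,\qquad u_j=y^{a_j}\kappa^{m_j}.
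\]
All $m_j$ are positive. If $x_i$ are the Chern line bundles of $\Omega_Y$, the elliptic class is
\begin{equation}\label{eq:ell}
\Ell(Y)=\prod_i(1-x_i)\varphi(x_i)\prod_j\frac{\varphi(\OO(-E_j),u_j)}{\varphi(\OO(-E_j))}.
\end{equation}
For an isolated fixed point $x\in Z$, define the local class
\[
\EE_x=\sum_F\chi\left(F,\frac{\Ell(Y)|_F}{\lambda_{-1}(N_{F/Y}^\vee)}\right),
\]
where $F$ runs over the components of $Y^\TT$ above $x$.

By Riemann--Roch, $\EE_x$ is a meromorphic function on $\TT$. Its poles lie on hypersurfaces $t^a\in p^\Z$, where $a$ is a nonzero character. The denominators $\theta(y\OO(-E_j))$ create no further poles: they cancel if $F\subset E_j$, and have trivial weight otherwise.

We need the change of variables theorem of Borisov and Libgober \cite{BL}, in the equivariant form due to Waelder \cite{Wae}. It says that, for $\kappa=y^k$ with all log discrepancies $a_j+km_j$ positive, the pushforward of the elliptic class to $Z$ is independent of the resolution. By localization the same is then true of $\EE_x$ (compare \cite{RW}). This applies for all large $k$. Each coefficient of $p$ in $\EE_x$ is rational in fixed roots of $y$ and $\kappa$, so $\EE_x$ is independent of $Y$ for general $\kappa$.

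The \emph{elliptic J-function} of $X$ is
\[
J^{\rm ell}=\sum_dQ^dJ^{\rm ell}_d,\qquad J_d^{\rm ell}=\sum_{\gamma\in\Lambda_d}\EE_\gamma,
\]
where $\EE_\gamma$ is the local class of $Z_d$ at $s^\gamma$. In other words, $J_d^{\rm ell}$ is the localized Euler characteristic $\chi(Y,\Ell(Y))$ of a resolution $Y$ of $Z_d$.

\begin{prop}\label{prop:special}
At $p=\kappa=0$ we have $J_d^{\rm ell}=\sum_i(-y)^i\chi(Y,\Omega^i_Y(\log E))$. The value of this polynomial at $y=0$ is $J_d^K$.
\end{prop}

\begin{proof}
At $\kappa=0$ all $u_j$ vanish. The first claim follows from \eqref{eq:ell} and the relation $[\Omega_Y(\log E)]=[\Omega_Y]+\sum_j(1-[\OO(-E_j)])$.

Let $V_i$ be the fundamental representations with $\alpha_i\in R_X$. Both $G_d$ and a resolution of $\QM_d$ map birationally onto the closure of $\Map_d$ in $\prod_i\PP(V_i\otimes H^0(\OO(d_i)))$. The coarse space of $G_d$ has quotient singularities, which are rational, so the two structure sheaves have the same pushforward. Localize it at the isolated fixed point $([s^{d_i}v_i])_i$. The graph space gives $J_d^K/\lambda_{-1}(T_o^\vee X)$. The fixed points of $\QM_d$ over this point are the $s^\gamma$, and they give $\chi(Y,\OO_Y)/\lambda_{-1}(T_o^\vee X)$.
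\end{proof}

\subsection{Localization and poles}

Let $b$ be a primitive character of $\TT$. For a function $f$ with at most a simple pole along $t^b=1$, put
\[
\Res_bf=\vartheta^{-1}(1-t^b)f\big|_{t^b=1}.
\]
Thus $\Res_b\varphi(t^{\pm b},u)=\pm1$.

\begin{lem}\label{lem:poles}
Let $x$ be an isolated fixed point of a pair $Z$, and suppose that $K+\Delta_k$ has the same weight $\omega'+k\omega''$ at all points over $x$. Let $H=\ker b$.
\begin{enumerate}
\item[(a)] For a cocharacter $\xi$, we have $\EE_x(p^\xi t)=y^{-\pr{\omega'}{\xi}}\kappa^{-\pr{\omega''}{\xi}}\EE_x(t)$.
\item[(b)] If $x$ is isolated in $Z^H$, then $\EE_x$ has no pole along any hypersurface $t^b={\rm const}$. If, in an invariant neighborhood of $x$, the set $Z^H$ is an affine line with a coordinate of weight $b$, then such poles are at most simple and occur only for $t^b\in p^\Z$.
\item[(c)] Suppose that the closure of this line is complete, is a connected component of $Z^H$, and has second fixed point $x'$. Then $\EE_x+\EE_{x'}$ has no pole along $t^b=1$.
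\item[(d)] Suppose that the line is not contained in $D$. Then $\Res_b\EE_x=\prod_a\varphi(t^a)$, where $a$ runs over the nonzero $H$-weights of the cotangent space of $Z$ at a general point of the line.
\end{enumerate}
\end{lem}

\begin{proof}
Under $t\mapsto p^\xi t$, a Chern line bundle of $\Omega_Y|_F$ of weight $a$ contributes a factor $y^{-\pr a\xi}$. A bundle $\OO(-E_j)|_F$ of weight $a$ contributes $(u_j/y)^{-\pr a\xi}$. The product is determined by the weight of $\pi^*(K+\Delta_k)$, and this gives (a).

For (b), shrink $Z$ so that $Z^H$ is the point or the line. A pole along $t^b=\zeta$ is possible only if $\zeta$ has finite order $n$ in $\C^*/p^\Z$, say $\zeta^n=p^l$. Put $H_n=\ker(nb)$ and $\eta=(l/n)\xi$, where $\pr b\xi=1$. A general point of the hypersurface is $gp^\eta$ with $g\in H_n$. The characters whose value there lies in $p^\Z$ are exactly those trivial on $H_n$.

Group the components $F$ according to the component $N$ of $Y^{H_n}$ that contains them, and substitute $t=gp^\eta e^v$ with $v\in\operatorname{Lie}\TT$ small. In each factor of weight $a$, use quasiperiodicity to replace $\pr a\eta$ by its fractional part. This fractional part depends only on $a|_{H_n}$. The constant that is pulled out is the multiplier of (a), with $\eta$ in place of $\xi$, times a product involving only these fractional parts. It is therefore the same for all $F\subset N$.

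Up to this constant, the contribution of $N$ is
\[
\sum_{F\subset N}\int_F\frac{c_N|_F}{e(N_{F/N})}
\]
for a single class $c_N$ in the completed equivariant cohomology of $N$. Namely, $c_N$ is $e(TN)$ times the $\varphi$-factors of \eqref{eq:ell}, where the argument belonging to an $H_n$-isotypic summand of character $a$ is multiplied by $g^ap^{\{\pr a\eta\}}$. Only the factors coming from $\Omega_N$ are singular, and $e(TN)$ cancels their poles.

The map $N\to Z^{H_n}$ is proper. If its image is $x$, the sum equals $\int_Nc_N$, which is a power series in $v$. A meromorphic germ given by a formal power series is holomorphic, so there is no pole. Otherwise $n=1$ and $N$ maps onto the line. The correspondence of residues then shows that the sum is a power series divided by $b(v)$. This proves (b).

In (c) we take $\eta=0$, so no constant is pulled out. All components $N$ over the curve are complete, and the same argument applies.

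In (d), only the strict transform $N\cong\A^1$ of the line can contribute to the pole, and it has one fixed point. No $E_j$ contains $N$, so a divisor $E_j$ through that point has conormal weight $b$. The contribution is thus $\varphi(t^b,u)\prod_a\varphi(t^a)$ for some $u$, where $a$ runs over the conormal weights of $N$. Their restrictions to $H$ are constant along $N$.
\end{proof}

\subsection{Products}

Resolutions can be pulled back and multiplied. Since local classes do not depend on the resolution, they are invariant under equivariant \'etale maps of pairs and multiplicative in products.

\begin{lem}\label{lem:product}
Put $\Phi(z)=\prod_{\beta\in R_X}\varphi(z^\beta)$.
\begin{enumerate}
\item[(a)] The local class of $\QM_d$ at $(w;\gamma,\gamma')$ is
\[
\Phi(w^{-1}z)\,\EE_\gamma(w^{-1}z,q)\,\EE_{\gamma'}(w^{-1}z,q^{-1}).
\]
\item[(b)] If $\beta\in R_L$ and $\pr\beta\gamma<n\le0$, then $\EE_\gamma$ vanishes along $yz^\beta q^n\in p^\Z$.
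\end{enumerate}
\end{lem}

\begin{proof}
In (a) we may take $w=1$. The torsor in (Q3) is equivariantly trivial over an invariant affine open set, because $U^-$ is unipotent and $\TT$ is reductive. Factorization identifies $\widehat Z_d$, equivariantly and \'etale locally, with the product of a zastava space at $0$ and one at $\infty$. It preserves defects, so it matches the divisors $\Delta_k$.

In (b), the group $\mathbb G_a=\{x_{-\beta}(cs^{-n})\}\subset L[s]$ acts on the pair $Z_d$ and moves $s^\gamma$ along an embedded line. Extend the coordinate $c$ to a function of weight $\beta+n\delta$ near $s^\gamma$, and let $Z'$ be its zero set. The derivative of this function along the action is nonzero at $s^\gamma$, so $\mathbb G_a\times Z'\to Z_d$ is \'etale at $(0,s^\gamma)$. Hence $\EE_\gamma$ is $\varphi(z^\beta q^n)$ times a local class of $Z'$. For general $y$, the latter has no pole along the given hypersurfaces.
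\end{proof}

\section{The J-function of the Grassmannian}

At one value of $\kappa$ the Quot scheme is still available. This case shows how the formula of \cite{Tai} sits inside the elliptic J-function. Let $z_1,\dots,z_n$ be the characters of $\C^n$.

\begin{prop}\label{prop:grass}
For $X=Gr(r,n)$ and $\kappa=y^{n-r}$,
\[
J_d^{\rm ell}=\sum_{d_1+\dots+d_r=d}\ \frac{\prod_{i=1}^r\prod_{j=1}^n\varphi(z_i/z_j)_{d_i}}{\prod_{i,j=1}^r\varphi(z_i/z_j)_{d_i-d_j}} .
\]
\end{prop}

\begin{proof}
Let $\Quot_d$ be the smooth variety of subsheaves $S\subset\C^n\otimes\OO$ of rank $r$ and degree $-d$ that are subbundles with fiber $o$ at $\infty$. Taking $V=\C^n$ gives a proper birational map $Z_d\to\Quot_d$. There is only one boundary divisor, so the canonical class of $\Quot_d$ pulls back to $K+\Delta_k$ for some $k$.

The fixed points of $\Quot_d$ are the sheaves $S=\bigoplus_i\OO(-d_i\cdot0)$, and the tangent space at $S$ has class $R\Gamma(S^\vee\otimes(\C^n-S)(-\infty))$. On the center of $L$, the canonical class therefore has weight $d(n-r)\alpha_r$. Comparison with \eqref{eq:weights} gives $k=n-r$. By the change of variables theorem, $J_d^{\rm ell}$ is the sum over these fixed points of $\prod\varphi(t^a)$, where $a$ runs over the cotangent weights. This is the stated sum.
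\end{proof}

At $p=y=0$ we have $\varphi(x)=1/(1-x)$, and this is the Grassmannian formula of \cite{Tai} in the form given in \cite{GY}. (The factors for $(i,j)$ and $(j,i)$ together produce a monomial that is not displayed in \cite{Tai}.)

\section{The J-function of flag varieties of all types}

\subsection{Two lemmas}

We first list the invariant curves that can produce poles in $z$.

\begin{lem}\label{lem:curves}
Let $H$ be the kernel of a primitive character other than $\pm\delta$. Then $s^\gamma$ is isolated in $Z_d^H$, unless the character is $\pm(\alpha+m\delta)$ with $\gamma-m\alpha^\vee\in\Lambda$ and either
\[
{\rm(i)}\ \ \alpha\in R_X,\ m\ge1,\qquad\text{or}\qquad{\rm(ii)}\ \ \alpha\in R_L,\ m>\pr\alpha\gamma .
\]
In these cases $Z_d^H$ near $s^\gamma$ is the line $x_{-\alpha}(cs^{-m})s^\gamma$, and $c$ has weight $\alpha+m\delta$. The closure of the line is a connected component of $\QM_d^H$. Its other fixed point is $(s_\alpha;\gamma-m\alpha^\vee,m\alpha^\vee)$ in case {\rm(i)}, and $(1;s_\alpha(\gamma-m\alpha^\vee),0)$ in case {\rm(ii)}.
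\end{lem}

\begin{proof}
The group $H$ surjects onto $\C^*$, so the divisor of an $H$-fixed point $(f,l)$ is supported at $0$. Near $s^\gamma$ we may write $l=s^\gamma l'$ with a unique $l'\in L[s^{-1}]$ such that $l'(\infty)=1$. The logarithms of $f$ and $s^\gamma l's^{-\gamma}$, as series in $s^{-1}$, are $H$-invariant. Their coefficients have weights $\alpha+m\delta$ as in (i) and (ii), each occurring once, together with multiples of $\delta$. The weights $\alpha+m\delta$ are primitive and pairwise nonproportional. So the fixed locus near $s^\gamma$ is either the point or the stated line.

In $SL_2$ we have $x_{-\alpha}(v)=x_\alpha(v^{-1})\dot s_\alpha\,\alpha^\vee(v)\,x_\alpha(v^{-1})$. Take $v=cs^{-m}$ with $c\neq0$. After it is moved past $s^\gamma$, the last factor is $U$-valued in case (i) and lies in $L[s]$ in case (ii). Hence
\begin{equation}\label{eq:sl2}
x_{-\alpha}(cs^{-m})s^\gamma V^U[s]=x_\alpha(c^{-1}s^m)\dot s_\alpha\,s^{\gamma-m\alpha^\vee}V^U[s].
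\end{equation}
For $m\ge0$ this lies in $V[s]$ for all $V$ exactly when $\gamma-m\alpha^\vee\in\Lambda$. For $m<0$ the line lies in the $L[s]$-orbit of $s^\gamma$, so the line and its limit in ${\rm Gr}_L$ both lie in $Z_d$, and the condition again holds.

Now let $c\to\infty$ in \eqref{eq:sl2}. In case (ii) the limit in ${\rm Gr}_L$ is $s^{s_\alpha(\gamma-m\alpha^\vee)}$. In case (i), a vector of weight $\mu$ in $V^U$ generates a subsheaf $\OO(-\pr\mu\gamma)$. Its limit vanishes to order $\pr{\mu}{\gamma-m\alpha^\vee}$ at $0$, and so to order $m\pr{\mu}{\alpha^\vee}$ at $\infty$. This gives the other fixed point.

At either end, apply the first paragraph to the factors of the local product in the proof of Lemma \ref{lem:product}(a). Exactly one factor has an $H$-fixed line. So $\QM_d^H$ is a smooth curve at both ends. Any other irreducible component meeting our curve would meet it at a fixed point, so there is none.
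\end{proof}

A \emph{step} from $\gamma\in\Lambda$ is a pair $(\alpha,m)$ with $\alpha\in R_X\cup R_L$, $m\ge1$ and $\gamma-m\alpha^\vee\in\Lambda$, where we also require $m>\pr\alpha\gamma$ if $\alpha\in R_L$. It leads to $\gamma-m\alpha^\vee$. A step with $\alpha\in R_X$ lowers the degree. A step with $\alpha\in R_L$ keeps the degree and increases $(\gamma,\gamma)$. Since each $\Lambda_d$ is finite, only finitely many sequences of steps start at $\gamma$.

Define
\begin{align*}
O_\gamma(z)&=\prod_{\beta\in R_L}\ \prod_{\pr\beta\gamma<n\le0}\varphi(z^\beta q^n),\\
C^\gamma_{\alpha,m}(z)&=\frac{1}{\varphi(z^\alpha q^m)\,O_\gamma(z)}
\prod_{\beta\in R_X}\varphi(z^\beta)_{m\pr{\beta}{\alpha^\vee}}
\prod_{\beta\in R_L}\ \prod_{\pr\beta\gamma<n\le m\pr{\beta}{\alpha^\vee}}\varphi(z^\beta q^n).
\end{align*}
For a step, $\varphi(z^\alpha q^m)$ occurs exactly once in the two products, and it is to be cancelled before evaluating.

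\begin{lem}\label{lem:residue}
Put $S_\gamma=\EE_\gamma/O_\gamma$.
\begin{enumerate}
\item[(a)] For every coweight $\xi$, we have $S_\gamma(p^\xi z)=\kappa^{-\pr{\gamma^*}{\xi}}S_\gamma(z)$.
\item[(b)] For general $q$, the poles of $S_\gamma(z)$ are at most simple, and lie along $z^\alpha q^m\in p^\Z$ for the steps $(\alpha,m)$ from $\gamma$.
\item[(c)] For each step, on the hypersurface $z^\alpha q^m=1$,
\[
\Res_{\alpha+m\delta}S_\gamma=C^\gamma_{\alpha,m}(z)\,S_{\gamma-m\alpha^\vee}(s_\alpha z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The $T$-weights of the factors of $O_\gamma$ add up to $-\sum_{\beta\in R_L^+}\pr\beta\gamma\beta$. So (a) follows from \eqref{eq:weights} and Lemma \ref{lem:poles}(a).

By Lemma \ref{lem:poles}(b), the poles of $\EE_\gamma$ in $z$ are simple and come from the lines of Lemma \ref{lem:curves}. Dividing by $O_\gamma$ removes those with $m\le0$, and by Lemma \ref{lem:product}(b) it creates no new ones. This is (b).

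For (c), put $b=\alpha+m\delta$ and $\gamma'=\gamma-m\alpha^\vee$. The pair $(-\alpha,m)$ is not a step from $\gamma'$, so $S_{\gamma'}(s_\alpha z)$ has no pole along $t^b=1$. On this hypersurface
\begin{equation}\label{eq:wall}
z^{s_\alpha\beta}q^n=z^\beta q^{n+m\pr{\beta}{\alpha^\vee}}.
\end{equation}
It follows that the factors of $O_{\gamma'}(s_\alpha z)$ restrict to those of the last product in $C^\gamma_{\alpha,m}$.

Suppose that $\alpha\in R_X$. By Lemmas \ref{lem:poles}(c), \ref{lem:product}(a) and \ref{lem:curves}, the function
\[
\Phi(z)\EE_\gamma(z,q)+\Phi(s_\alpha z)\,\EE_{\gamma'}(s_\alpha z,q)\,\EE_{m\alpha^\vee}(s_\alpha z,q^{-1})
\]
has no pole along $t^b=1$. Thus $\Res_b\EE_\gamma$ is $\EE_{\gamma'}(s_\alpha z,q)$ times a function that does not depend on $\gamma$. Taking $\gamma=m\alpha^\vee$ identifies this function with $\Res_b\EE_{m\alpha^\vee}$.

For $\gamma=m\alpha^\vee$, the general point of the line is a map $f$ without defects, so Lemma \ref{lem:poles}(d) applies. The tangent space of $Z_d$ at $f$ is $R\Gamma(f^*TX(-\infty))$. The map $f$ lifts to $G/B$ with degree $m\alpha^\vee$. Hence $f^*TX$ is filtered by line bundles, one for each $\beta\in R_X$, of degree $m\pr{\beta}{\alpha^\vee}$ and with weight $-\beta$ at $\infty$. We obtain
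\[
\Res_b\EE_{m\alpha^\vee}=\frac{1}{\varphi(z^\alpha q^m)}\prod_{\beta\in R_X}\varphi(z^\beta)_{m\pr{\beta}{\alpha^\vee}},
\]
and (c) follows in this case.

Suppose that $\alpha\in R_L$. By $L$-equivariance, the local class at the other end of the curve is $\EE_{\gamma'}(s_\alpha z)$. Lemma \ref{lem:poles}(c) gives
\[
\Res_b\EE_\gamma=-\Res_b\bigl(O_{\gamma'}(s_\alpha z)\bigr)\,S_{\gamma'}(s_\alpha z).
\]
The singular factor of $O_{\gamma'}(s_\alpha z)$ is $\varphi(t^{-b})$, and its residue is $-1$. Under \eqref{eq:wall} it corresponds to the factor cancelled in $C^\gamma_{\alpha,m}$. Finally, $s_\alpha$ permutes $R_X$, and \eqref{eq:wall} matches the numerator of $\prod_{\beta\in R_X}\varphi(z^\beta)_{m\pr{\beta}{\alpha^\vee}}$ with its denominator. So that product equals $1$ on the hypersurface, which proves (c).
\end{proof}

\subsection{Flag varieties of all types}

For each root $\alpha$, choose a coweight $\xi_\alpha$ with $\pr{\alpha}{\xi_\alpha}=1$.

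\begin{thm}\label{thm:main}
For every simple group $G$ and every parabolic subgroup $P$, the elliptic J-function of $G/P$ has coefficients
\[
J_d^{\rm ell}=\sum_{\gamma\in\Lambda_d}O_\gamma(z)S_\gamma(z),
\]
where
\begin{equation}\label{eq:main}
S_\gamma(z)=\sum\ \prod_{i=1}^N
\frac{\kappa^{\,l_i\pr{\gamma_{i-1}^*}{\xi_{\beta_i}}}}{\hgt\beta_i}\,
\varphi\bigl(\zeta_i,\kappa^{\hgt\gamma_{i-1}^*}\bigr)\,
C^{\gamma_{i-1}}_{\beta_i,m_i}(z_i').
\end{equation}
The sum in \eqref{eq:main} is finite. It runs over all sequences of steps $(\beta_i,m_i)$ leading from $\gamma=\gamma_0$ through $\gamma_1,\gamma_2,\dots$ to $\gamma_N=0$, all integers $0\le l_i<|\hgt\beta_i|$, and all $\zeta_i\in\C^*$ such that
\[
\zeta_i^{\hgt\beta_i}=p^{l_i}q^{m_i}z_{i-1}^{\beta_i},\qquad\text{where}\quad
z_0=z,\quad z_i'=z_{i-1}\,\zeta_i^{-\rho^\vee}p^{\,l_i\xi_{\beta_i}},\quad z_i=s_{\beta_i}z_i'.
\]
\end{thm}

\begin{proof}
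We have $\EE_\gamma=O_\gamma S_\gamma$ and $S_0=1$. Let $\gamma\ne0$, fix general $(z,q)$, and put $M=\kappa^{\hgt\gamma^*}$. Since $\gamma\in\Gamma_+$, the exponent is positive, and so $M\notin p^\Z$. By Lemma \ref{lem:residue}(a), the form
\[
S_\gamma(z\zeta^{-\rho^\vee})\,\varphi(\zeta,M)\,\frac{d\zeta}{\zeta}
\]
is invariant under $\zeta\mapsto p\zeta$. Its residues on $\C^*/p^\Z$ therefore add up to zero.

The residue at $\zeta=1$ is $-\vartheta S_\gamma(z)$. By Lemma \ref{lem:residue}(b), the other poles are simple. They are represented by the solutions of $\zeta^{\hgt\alpha}=p^lq^mz^\alpha$, where $(\alpha,m)$ is a step and $0\le l<|\hgt\alpha|$.

At such a solution put $z'=z\zeta^{-\rho^\vee}p^{l\xi_\alpha}$, so that $(z')^\alpha q^m=1$. By Lemma \ref{lem:residue}(a), moving the argument of $S_\gamma$ to $z'$ produces the factor $\kappa^{l\pr{\gamma^*}{\xi_\alpha}}$. The derivative of $1-(z')^\alpha q^m$ with respect to $\log\zeta$ is $\hgt\alpha$. Lemma \ref{lem:residue}(c) now gives
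\begin{equation}\label{eq:rec}
S_\gamma(z)=\sum_{(\alpha,m)}\ \sum_{l,\zeta}\frac{\kappa^{l\pr{\gamma^*}{\xi_\alpha}}}{\hgt\alpha}\,
\varphi(\zeta,M)\,C^\gamma_{\alpha,m}(z')\,S_{\gamma-m\alpha^\vee}(s_\alpha z').
\end{equation}

This argument needs only that the orbit $z\zeta^{-\rho^\vee}$ is general and that $z$ lies on none of the hypersurfaces in Lemma \ref{lem:residue}(b). The point $s_\alpha z'$ is a general point of the hypersurface $z^{-\alpha}q^m=1$. That hypersurface is transverse to the orbits, and $(-\alpha,m)$ is not a step from $\gamma-m\alpha^\vee$. So \eqref{eq:rec} can be applied again at $s_\alpha z'$. Repeating until $0$ is reached gives \eqref{eq:main}.
\end{proof}

For example, let $X=\PP^1$ and $x=z^\alpha$. Then $J_d^{\rm ell}=S_d$, and \eqref{eq:rec} reads
\[
S_d(x)=\sum_{m=1}^d\varphi(xq^m,\kappa^d)\prod_{j=1}^m\varphi(q^j)\prod_{j=1}^{m-1}\varphi(q^{-j})\;S_{d-m}(q^m).
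\]
At $\kappa=y$ this is the partial fraction expansion of $\prod_{n=1}^d\varphi(q^n)\varphi(xq^n)$, in agreement with Proposition \ref{prop:grass}.

The theorem computes each fixed point separately, so it also allows insertions. Inserting an equivariant vector bundle $\mathcal V$ from $Z_d$ multiplies the term of $\gamma$ by the character of $\mathcal V$ at $s^\gamma$. In particular one may insert a power of $K+\Delta_k$, which accounts for the additional parameter of the complex elliptic genus in \cite{Tot}.

\subsection{Application: logarithmic forms and K-theory}

\begin{cor}\label{cor:K}
Define $O_\gamma$ and $C^\gamma_{\alpha,m}$ using $\varphi(x)=(1-yx)/(1-x)$. Then, for every $G/P$,
\[
\sum_j(-y)^j\chi(Y,\Omega_Y^j(\log E))=\sum_{\gamma\in\Lambda_d}O_\gamma(z)\sum\ \prod_{i=1}^N
\frac{(1-y)\,C^{\gamma_{i-1}}_{\beta_i,m_i}(z_i')}{(1-\zeta_i)\hgt\beta_i},
\]
where the inner sum is that of Theorem \ref{thm:main} with all $l_i=0$. At $y=0$ the right-hand side is the coefficient $J_d^K$ of the equivariant K-theoretic J-function.
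\end{cor}

\begin{proof}
Multiply $\EE_\gamma$ by sufficiently many factors $1-t^a$, where $a$ runs over the conormal weights of the fixed components. The result converges locally uniformly on $\TT$ as $p\to0$ and then $\kappa\to0$. So parts (b) and (c) of Lemma \ref{lem:residue} remain true at $p=\kappa=0$, with $p^\Z$ replaced by $\{1\}$ and with $\vartheta=1-y$.

Now substitute $z\zeta^{-\rho^\vee}$ for $z$. In the contribution of a fixed component $F$, every factor has a finite limit as $\zeta\to0$ or $\infty$, and $O_\gamma$ tends to a power of $y$. By \eqref{eq:weights}, $\sum_jm_j\operatorname{wt}\OO(-E_j)|_F$ restricts to $\gamma^*$ on $T$. Hence, for $\gamma\neq0$, some $E_j\supset F$ has a conormal weight of positive height. Its factor $(1-y)/(1-\OO(-E_j))$ tends to zero as $\zeta\to0$.

It follows that $S_\gamma(z\zeta^{-\rho^\vee})\,d\zeta/\bigl(\zeta(1-\zeta)\bigr)$ is regular at $0$ and $\infty$. Summing its residues on $\PP^1$ gives \eqref{eq:rec} with $l=0$, and with $(1-y)/(1-\zeta)$ in place of $\varphi(\zeta,M)$. Iterate as before and apply Proposition \ref{prop:special}. Every term of the resulting identity is regular at $y=0$.
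\end{proof}

\section{Directions for further research}

Corollary \ref{cor:K} computes the functions that are the subject of the conjectures in \cite{Tai}. Its shape differs from that of the products proposed there, and we make no claim about those products. Proposition \ref{prop:grass} shows that the sum in Theorem \ref{thm:main} can collapse to a hypergeometric sum at special values of $\kappa$. It would be useful to know all the cases in which this happens.

Two further problems are left open. One is to find difference equations in $Q$ for $J^{\rm ell}$ that extend the Macdonald equations of \cite{BFS}. The other is to treat affine flag varieties, where imaginary roots give poles that are not controlled by Lemma \ref{lem:curves}.

\end{document}
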